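\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathcal{T}}
\newcommand{\rest}{{\restriction}}
\newcommand{\GBC}{\mathrm{GBC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof that ${}^\kappa 2$ has large\\ strong measure zero subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the following result of Halko and
Shelah.
\begin{description}
\item[Theorem \ref{thm-main}] If $\kappa=\kappa^{<\kappa}$ is a successor
cardinal, then ${}^\kappa2$ has a strong measure zero subset of size
$\kappa^+$. In particular, CH refutes the generalized Borel conjecture for
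${}^{\omega_1}2$.
\end{description}
The proof applies to all the trees for which they prove the result. It uses
one counting argument and the Baire category theorem.
\end{abstract}

\section{Introduction}

Let $\kappa$ be an uncountable regular cardinal. In the generalized Cantor
space ${}^\kappa2$, a basic open set consists of all extensions of a given
sequence of length less than $\kappa$. Strong measure zero sets in this
setting were introduced by Halko \cite{Halk96}. The generalized Borel
conjecture $\GBC(\kappa)$ asserts that none of them has more than $\kappa$
elements.

The classical Borel conjecture is consistent by Laver's theorem
\cite{Lave76}. Halko and Shelah \cite{HaSh01} showed that $\GBC(\kappa)$ is
nevertheless false whenever $\kappa=\kappa^{<\kappa}$ is a successor cardinal.
Their theorem is quoted in \cite{KoWe20,ChSc25}, and we know of no proof other
than the original one. That proof starts with two combinatorial
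characterizations of strong measure zero and then distinguishes cases
according to whether the dominating number is $\kappa^+$. In the hard case it
turns a scale into a sequence of clubs, builds points and slaloms together by
a nested recursion with five requirements, and transfers the slaloms to an
arbitrary club.

Our proof rests on one observation. If a set of size $\kappa^+$ does
\emph{not} have strong measure zero, then its points code $\kappa^+$ open sets
that form a neighborhood base for a dense set of size $\kappa$. Choosing the
$\beta$-th point of a new set inside the first $\beta$ of these open sets then
produces a strong measure zero set. No scales, clubs or characterizations are
needed. Section \ref{smz} contains two elementary lemmas, and Section
\ref{gbc} contains the construction.

The ingredients have earlier sources. The division into two alternatives, the
use of a dense set of branches, and the coding of nodes by ordinals come from
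\cite{HaSh01}; Lemma \ref{lemma-count} is a direct form of one implication in
their Lemma 2.5. The set we construct is concentrated in the sense of
Besicovitch \cite{Besi34}. The recursion that produces it is the usual one for
Lusin sets, and its verification follows Sierpi\'nski \cite{Sier28}. On the
real line, concentrated sets were obtained from unbounded families by
Rothberger \cite{Roth41}, and were used in a similar dichotomy by Fremlin and
Miller \cite{FrMi88}. Korch and Weiss \cite{KoWe20} note that concentrated
subsets of ${}^\kappa2$ have strong measure zero, and obtain such sets under
additional hypotheses such as $2^\kappa=\kappa^+$. Our contribution is to
combine these ideas so that they replace the construction in \cite{HaSh01}.
None of the cited results is assumed in the proof.

We write $[\kappa]^\kappa$ for the family of subsets of $\kappa$ of size
$\kappa$, and $\eta\rest i$ for the initial segment of $\eta$ of length $i$.
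Numbered references to \cite{HaSh01} are to its arXiv version.

\section{Strong measure zero sets}\label{smz}

\begin{assumptions}\label{hyp}
Let $\kappa=\mu^+$, where $\mu$ is an infinite cardinal. Let
$\T\subseteq{}^{<\kappa}\kappa$ be non-empty and closed under initial
segments, and suppose that
\begin{enumerate}
\item[(a)] $|\T|\le\kappa$;
\item[(b)] $\T$ is closed under unions of increasing sequences of length less
than $\kappa$;
\item[(c)] every node of $\T$ has two incompatible extensions in $\T$.
\end{enumerate}
Fix an injection $F:\T\to\kappa$.
\end{assumptions}

\begin{remark}\label{rem-trees}
When $\kappa^{<\kappa}=\kappa$, these assumptions hold for ${}^{<\kappa}2$ and
${}^{<\kappa}\kappa$. They also hold for every tree in
\cite[Lemma 3.2]{HaSh01}. Those trees have $\kappa$ levels of size at most
$\kappa$, satisfy (b), and are normal, which includes (c).
\end{remark}

Let $\T_i$ be the set of nodes of length $i$, and let $\T_\kappa$ be the set of
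branches of length $\kappa$. For $t\in\T$, let $[t]$ be the set of branches
extending $t$. These sets form a base for the topology of $\T_\kappa$. By (b)
and (c), each $[t]$ has at least two elements. Hence the complement of a point
is dense and open.

\begin{definition}
Let $X\in[\kappa]^\kappa$. An \emph{$X$-cover} of $A\subseteq\T_\kappa$ is a
set $S$ of nodes, with pairwise distinct lengths belonging to $X$, such that
$A\subseteq\bigcup_{t\in S}[t]$. The set $A$ has \emph{strong measure zero} if
it has an $X$-cover for every $X\in[\kappa]^\kappa$.
\end{definition}

Any $X$-cover can be enlarged to one with exactly one node of each length in
$X$, so this agrees with the definition in \cite{HaSh01}. The first lemma is
the standard Baire category theorem.

\begin{lemma}\label{lemma-baire}
Any family of at most $\kappa$ dense open subsets of $\T_\kappa$ has a common
point. In particular, $|\T_\kappa|>\kappa$.
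\end{lemma}

\begin{proof}
List the sets as $D_i$, $i<\kappa$. Starting from the empty node $t_0$, let
$t_{i+1}$ be a proper extension of $t_i$ with $[t_{i+1}]\subseteq D_i$, and
take unions at limits. The branch $\bigcup_{i<\kappa}t_i$ lies in every $D_i$.
For the last assertion, apply this to complements of points.
\end{proof}

\begin{lemma}\label{lemma-count}
For every $X\in[\kappa]^\kappa$ there is a strictly increasing sequence
$\langle\lambda_i:i<\kappa\rangle$ in $\kappa$ such that, for every
$y\in{}^\kappa\kappa$, the set
\[
N_y=\{\eta\in\T_\kappa: F(\eta\rest\lambda_i)<y(i)\text{ for some }i<\kappa\}
\]
has an $X$-cover.
\end{lemma}

\begin{proof}
Cut $X$ into consecutive blocks $X_i$, $i<\kappa$, of order type $\mu$, and
let $\lambda_i=\sup X_i$. Given $y$ and $i$, at most $\mu$ nodes
$t\in\T_{\lambda_i}$ satisfy $F(t)<y(i)$, because $y(i)<\mu^+$. Shorten these
nodes to pairwise distinct lengths in $X_i$. The shortened nodes, for all $i$
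together, form an $X$-cover of $N_y$.
\end{proof}

\section{The generalized Borel conjecture}\label{gbc}

\begin{theorem}[Halko--Shelah]\label{thm-main}
If $\kappa=\kappa^{<\kappa}$ is a successor cardinal, then $\GBC(\kappa)$
fails. In particular, $\mathrm{ZFC}+\mathrm{CH}\vdash\neg\GBC(\aleph_1)$.
\end{theorem}

CH gives $\aleph_1^{<\aleph_1}=\aleph_1$, so both assertions are obtained by
taking $\T={}^{<\kappa}2$ in the next lemma. By Remark \ref{rem-trees}, the
lemma also contains the general statement \cite[Lemma 3.2]{HaSh01}.

\begin{lemma}\label{lemma-main}
Under Assumptions \ref{hyp}, $\T_\kappa$ has a strong measure zero subset of
size $\kappa^+$.
\end{lemma}

\begin{proof}
Take any set $B=\{\nu_\alpha:\alpha<\kappa^+\}$ of $\kappa^+$ branches. If $B$
has strong measure zero, we are done. Otherwise fix $X\in[\kappa]^\kappa$ such
that $B$ has no $X$-cover, take $\langle\lambda_i:i<\kappa\rangle$ from Lemma
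\ref{lemma-count}, and put $g_\alpha(i)=F(\nu_\alpha\rest\lambda_i)$. As $B$
is contained in no $N_y$,
\begin{equation}\tag{$*$}
(\forall y\in{}^\kappa\kappa)(\exists\alpha<\kappa^+)(\forall i<\kappa)\quad
g_\alpha(i)\ge y(i).
\end{equation}

Choosing a branch through each node gives a dense set $\{\rho_i:i<\kappa\}$.
The open sets
\[
U_\alpha=\bigcup_{i<\kappa}[\rho_i\rest g_\alpha(i)]\qquad(\alpha<\kappa^+)
\]
contain it, so they are dense. By Lemma \ref{lemma-baire} we can choose
recursively
\[
\eta_\beta\in\bigcap_{\alpha<\beta}\bigl(U_\alpha\smallsetminus
\{\eta_\alpha\}\bigr)\qquad(\beta<\kappa^+).
\]
The set $A=\{\eta_\beta:\beta<\kappa^+\}$ has size $\kappa^+$. We check that
it has strong measure zero.

Given $Y\in[\kappa]^\kappa$, take injections $y,z:\kappa\to Y$ with disjoint
ranges, and apply $(*)$ to $y$ to obtain $\alpha$. For every $\beta>\alpha$,
\[
\eta_\beta\in U_\alpha\subseteq\bigcup_{i<\kappa}[\rho_i\rest y(i)].
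\]
At most $\kappa$ points of $A$ remain, namely the $\eta_\beta$ with
$\beta\le\alpha$. List them as $\sigma_i$, $i<\kappa$, allowing repetitions.
The nodes $\rho_i\rest y(i)$ and $\sigma_i\rest z(i)$, $i<\kappa$, form a
$Y$-cover of $A$.
\end{proof}

\begin{remark}
Lemma \ref{lemma-count} also yields the additivity theorem of \cite{HaSh01}
for successor $\kappa$: a union of fewer than $\mathfrak b_\kappa$ strong
measure zero sets has strong measure zero. Here $\mathfrak b_\kappa$ is the
least size of a subset of ${}^\kappa\kappa$ that no single function eventually
dominates.

Indeed, let $A_\alpha$, $\alpha<\gamma<\mathfrak b_\kappa$, be such sets. Fix
$X$ and the corresponding $\lambda_i$, and split $\{\lambda_i:i<\kappa\}$ into
$\kappa$ sets $Z$ of size $\kappa$. Taking a $Z$-cover of $A_\alpha$ for each
$Z$, we get nodes $t_{\alpha,i}\in\T_{\lambda_i}$ such that every point of
$A_\alpha$ extends $\kappa$ of them. Let $y$ eventually exceed each function
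$i\mapsto F(t_{\alpha,i})$. Then $\bigcup_{\alpha<\gamma}A_\alpha\subseteq
N_y$, so this union has an $X$-cover.
\end{remark}

\begin{remark}
The hypothesis that $\kappa$ is a successor, rather than merely regular, is
used only in Lemma \ref{lemma-count}. For strongly inaccessible $\kappa$ that
lemma is false in ${}^\kappa2$: the levels have size less than $\kappa$, so
some $N_y$ is the whole space, which does not have strong measure zero. Thus
the argument does not decide whether $\GBC(\kappa)$ is consistent for
inaccessible $\kappa$, a question raised in \cite{HaSh01} and discussed in
\cite{ChSc25}.
\end{remark}

\end{document}
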